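\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\PCF}{\mathrm{PCF}^*}
\newcommand{\bif}{\mathrm{bif}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\title[Perturbations of flexible Latt\`es maps]{Flexible Latt\`es maps are density points of the closure of the postcritically finite maps}
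\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buff and Gauthier proved that every flexible Latt\`es map lies in the closure of the strictly postcritically finite maps that are not Latt\`es maps. We prove that it is a Lebesgue density point of this closure, in every holomorphic family through it that leaves the Latt\`es locus. It is also a density point of the support of the top bifurcation current of each such family. We then find the exact first-order behaviour of the Lyapunov exponent and of the bifurcation measure along the Latt\`es locus. Finally, we find the optimal speed at which postcritically finite maps approach this locus, and show that it is attained exactly at the Latt\`es maps with complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Rat_d$ be the space of rational maps of degree $d$, let $\mathcal M_d$ be its moduli space, and put $N=2d-2$. A map is \emph{strictly postcritically finite} if every critical orbit lands on a repelling cycle. Let $\PCF\subset\Rat_d$ be the set of such maps that are not Latt\`es maps.

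Let $L(g)$ be the Lyapunov exponent of the measure of maximal entropy $\mu_g$. The bifurcation current of a holomorphic family is $T_\bif=\ddc L$ \cite{DeM}, where $\ddc\log|z|$ is the unit mass at $0$. The bifurcation measure on $\mathcal M_d$ is $\mu_\bif=(\ddc L)^N$ \cite{BB}. We call $g$ \emph{Collet--Eckmann} if $|(g^n)'(v)|$ grows exponentially for every critical value $v$.

In a family, critical points $c_j$, $j\in I$, \emph{fall transversally onto repelling cycles} at $\lambda$ if equations $g_\lambda^{n_j}(c_j(\lambda))=z_j(\lambda)$ hold at $\lambda$ with linearly independent differentials, the $z_j$ being repelling periodic points. Such a parameter lies in $\supp T_\bif^{|I|}$ \cite{BE,Du}.

\subsection*{Previous results}
Buff and Epstein \cite{BE} proved that the classes of maps in $\PCF$ lie in $\supp\mu_\bif$. They use a transversality property that fails at flexible Latt\`es maps. Buff and Gauthier \cite{BG} proved, by an explicit two-parameter deformation, that every flexible Latt\`es map lies in $\overline{\PCF}$.

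The strongest improvement we know of is due to Astorg, Gauthier, Mihalache and Vigny \cite{AGMV}, who build on Rees \cite{Re} and Aspenberg \cite{As1}. They show that every neighbourhood of a point of $\supp\mu_\bif$ contains a set of \emph{positive} volume of Collet--Eckmann maps in $\supp\mu_\bif$. They obtain density points at strictly postcritically finite maps with simple critical points, but flexible Latt\`es maps are excluded there. Aspenberg \cite{As2} proves density of Collet--Eckmann parameters at slowly recurrent maps, in families satisfying a non-degeneracy condition. His result does not concern approximation by postcritically finite maps.

For subfamilies, it is known that a bifurcating \emph{algebraic} family bifurcates maximally somewhere (\cite[Lemma 6.8]{GOV}; see \cite{DM} for recent analogues). This does not say whether a given Latt\`es map is in the support of the top current. Finally, Zdunik \cite{Zd} proved that $L$ attains its minimum $\frac12\log d$ exactly at the Latt\`es maps.

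\subsection*{New results}

\begin{main}\label{thm:A}
Let $(g_\lambda)$ be any holomorphic family in $\Rat_d$ over a ball $\Lambda\subset\C^k$ centred at $0$. Assume that $g_0$ is a flexible Latt\`es map and that there are non-Latt\`es maps $g_\lambda$ with $\lambda$ arbitrarily close to $0$. Let $m$ be the generic rank of $\Lambda\to\mathcal M_d$. Then there is a Borel set $\Lambda_*$, of Lebesgue density one at $0$, such that for every $\lambda\in\Lambda_*$:
\begin{enumerate}
\item $g_\lambda$ is Collet--Eckmann and is not a Latt\`es map;
\item $g_\lambda\in\overline{\PCF}$;
\item $\lambda$ is a limit in $\Lambda$ of parameters at which $m$ critical points fall transversally onto repelling cycles.
\end{enumerate}
If $k=1$, then $\area(\{|\lambda|<\varrho\}\setminus\Lambda_*)=O(\varrho^{2+\theta})$ for some $\theta>0$.
\end{main}

In particular, \emph{every flexible Latt\`es map is a Lebesgue density point of $\overline{\PCF}$ in $\Rat_d$}. By (3), it is also a density point of $\supp T_\bif^m$ in every family as above. The family may contain the Latt\`es curve or be tangent to it to any order. What is new is (2), (3) and the absence of any non-degeneracy hypothesis. For (1) in generic directions, compare \cite{As1,As2}.

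The other two theorems use coordinates constructed in Section~\ref{sec:coord}. Let $f$ be a flexible Latt\`es map, and let $\cS$ be a small $N$-dimensional slice through $f$, transverse to its conjugacy class. The four postcritical points of $f$ persist as a forward invariant set $P$ for $g\in\cS$. The double cover of the sphere branched over $P$ is $\C/(\Z+\gamma\Z)$, where $\gamma=\gamma(g)$ ranges over a disc $\Gamma$ in the upper half-plane. The $j$-th critical value of $g$ lifts to a half-period plus $\pm\sqrt{u_j}$, with $u_j$ small. The quantity
\[\|u\|=|u_1|+\dots+|u_N|\]
is comparable to the distance from $g$ to the Latt\`es locus.

\begin{main}\label{thm:B}
On $\cS$,
\[L(g)=\frac12\log d+\frac{\pi}{d\,\im\gamma}\,\|u\|+O\bigl(\|u\|^{5/4}\bigr).\]
For every disc $\Delta\Subset\Gamma$, the measure $\mu_\bif=(\ddc L)^N$ on $\cS$ satisfies, as $r\to0^+$,
\[\mu_\bif\Bigl\{g\in\cS:\ \gamma(g)\in\Delta,\ L(g)<\tfrac12\log d+r\Bigr\}\ \sim\ \frac{2d-3}{2\pi}\,r^{2d-2}\int_\Delta\frac{\dd\re\gamma\;\dd\im\gamma}{(\im\gamma)^2}.\]
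\end{main}

The first formula is a sharp quantitative form of Zdunik's theorem near flexible Latt\`es maps. The second replaces the statement $[f]\in\supp\mu_\bif$ of \cite{BG} by an exact asymptotic.

For a postcritically finite map $g$, let $n(g)$ be the largest cardinality of the forward orbit of a critical value.

\begin{main}\label{thm:C}
There is $c>0$ such that $\|u(g)\|\ge c\,d^{-n(g)}$ for all $g\in\cS\cap\PCF$. There is a sequence $g_k\to f$ in $\cS\cap\PCF$ with $\|u(g_k)\|=O(d^{-n(g_k)})$ if and only if the elliptic curve of $f$ has complex multiplication.
\end{main}

\subsection*{Method}
Near $f$ the critical values obey a single constraint, $\sum u_j=O(\|u\|^2)$. It is the reason transversality fails at $f$. At nearby Collet--Eckmann maps the same constraint yields transversality, through the non-holomorphic term $\sum|u_j|$ (Proposition~\ref{prop:trans}). We produce such maps by parameter exclusion in the tradition of Benedicks--Carleson \cite{BC} and Tsujii \cite{Ts}, using distortion sums as in Gao--Shen \cite{GS}. The passage to a common large scale in Proposition~\ref{prop:large} follows the strategy of \cite{AGMV}. The existence part of Theorem~\ref{thm:C} extends the rescaling argument of \cite{BG}, which is carried out there at points of $\Q(i)$. All these steps are proved below.

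\section{Coordinates near a flexible Latt\`es map}\label{sec:coord}

For $\im\gamma>0$, let $\Theta_\gamma:\C\to\PP$ be the even elliptic function of degree two for $\Z+\gamma\Z$ that takes the values $0,1,\infty$ at $0,\frac12,\frac\gamma2$. Let $P_\gamma$ be its set of four branch values. The fourth branch value is a locally biholomorphic function of $\gamma$. Up to conjugacy, a flexible Latt\`es map is a member $f=f_{\gamma_0}$ of a family
\begin{equation}\label{eq:lattes}
f_\gamma(\Theta_\gamma(z))=\Theta_\gamma(az+b_1+b_2\gamma),\qquad a\in\Z_{\ge2},\quad b_1,b_2\in\{0,\tfrac12\},\quad d=a^2
\end{equation}
(see \cite{Mi}). We have $f_\gamma(P_\gamma)\subset P_\gamma$. The critical points are simple, and they form the set $f_\gamma^{-1}(P_\gamma)\setminus P_\gamma$.

Near each point $\Theta_\gamma(\omega)$ of $P_\gamma$ we use the coordinate $U$ defined by $U(\Theta_\gamma(\omega+\tau))=\tau^2$. In these coordinates $f_\gamma$ is multiplication by $d$. Let $q=q_\gamma$ be the quadratic differential with $\Theta_\gamma^*q=\dd z^2$. Then $q=\dd U^2/(4U)$ near $P_\gamma$, and $f_\gamma^*q=d\cdot q$. We call $|q|^{1/2}$ the flat metric.

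For $g$ near $f$, the critical points $c_j$ and the critical values $v_j=g(c_j)$, $1\le j\le N$, are holomorphic in $g$. The points of $P_{\gamma_0}$ are not critical and land on repelling cycles. So they continue holomorphically to a set $P=P(g)$ with $g(P)\subset P$.

Let $\cS$ be the set of $g$ near $f$ for which the continuations of $0,1,\infty$ are $0,1,\infty$. Continuation is equivariant under M\"obius maps near the identity. Hence $\cS$ is a manifold of dimension $N$, transverse to conjugacy classes, and each $g$ near $f$ is conjugate to an element of $\cS$ that depends holomorphically on $g$. For $g\in\cS$, define $\gamma=\gamma(g)$ near $\gamma_0$ by $P(g)=P_\gamma$, and put $u_j=U(v_j)$. Dots denote derivatives along a tangent vector $\dot g$ to $\cS$.

\begin{lemma}\label{lem:coord}
After shrinking $\cS$, the functions $(\gamma,u_1,\dots,u_{N-1})$ identify $\cS$ with the product of a disc $\Gamma$ and a ball. The curve $\{u=0\}$ consists of the maps $f_\gamma$, and $\sum_{j=1}^Nu_j$ vanishes to order at least two along it.
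\end{lemma}

\begin{proof}
We have $f_\gamma\in\cS$, $\gamma(f_\gamma)=\gamma$ and $u(f_\gamma)=0$. Let $\dot g$ be tangent to $\cS$ at $f_\gamma$, with $\dot\gamma=0$. Then $P$ is stationary, so $\dot g$ vanishes on $P$. The meromorphic vector field $X=\dot g/f_\gamma'$ therefore vanishes on $P$, and has poles only at critical points. In a flat coordinate $\zeta$ centred at $c_j$ we have $U\circ f_\gamma=a^2\zeta^2$. Since $\dot v_j=\dot g(c_j)$,
\[X=\Bigl(\frac{\dot u_j}{2a^2\zeta}+O(1)\Bigr)\partial_\zeta .\]
The residue theorem for the $1$-form $q\cdot X$ gives $\sum\dot u_j=0$. If $\dot u=0$, then $X$ is holomorphic with four zeros, so $\dot g=0$. By dimension, $\dot g\mapsto\dot u$ is an isomorphism from $\{\dot\gamma=0\}$ onto $\{\sum\dot u_j=0\}$. The lemma follows.
\end{proof}

On fixed discs $\{|U|\le U_0\}$ around the points of $P$, a map $g\in\cS$ has the form
\begin{equation}\label{eq:local}
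g(U)=d\cdot U\,\bigl(1+\psi(g,U)\bigr),\qquad\psi\text{ holomorphic},\quad\psi=0\text{ when }u=0 .
\end{equation}
As long as the orbit of $v_j$ stays in these discs,
\begin{equation}\label{eq:escape}
U(g^n(v_j))=d^nu_j\,\bigl(1+O(\|u\|)\bigr)^n ,
\end{equation}
and the modulus of this number increases strictly with $n$ if $u_j\ne0$. Choosing $j$ with $|u_j|$ maximal, we get for $u\neq0$
\begin{equation}\label{eq:card}
\max_j\#\{g^n(v_j):n\ge0\}\ \ge\ \log_d(1/\|u\|)-C .
\end{equation}
A Latt\`es map has at most four postcritical points. So, after shrinking $\cS$, \emph{a map $g\in\cS$ is a Latt\`es map if and only if $u(g)=0$.}

\section{Expansion, transversality and approximation}

Unless stated otherwise, distances and derivatives refer to the spherical metric of diameter $1$. The positive constants $c,C$ depend only on $f$. We fix a small $\eta>0$ depending only on $f$. We then take $\eps>0$ small, and then a small neighbourhood $W_\eps$ of $f$ in $\cS$. The constants $c,C$ do not depend on these choices.

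For $g\in\cS$, let $\delta(z)$ be the distance from $z$ to the critical set of $g$. Put
\[D_n(z)=|(g^n)'(z)|,\qquad A_n(z)=\sum_{k<n}\frac{D_k(z)}{\delta(g^kz)},\qquad R_n(z)=\sum_{k<n}\log^+\frac{\eps}{\delta(g^kz)} .\]
The functions $|g'(z)|$ and $\delta(z)$ are comparable, and both are Lipschitz in $(g,z)$. Note that $D_n\le CA_n$ for $n\ge1$. If a point $y$ moves with $g$, the derivative of $g^n(y)$ is
\begin{equation}\label{eq:chain}
(g^n)'(y)\Bigl(\dot y+\sum_{k<n}\frac{\dot g(g^ky)}{(g^{k+1})'(y)}\Bigr).
\end{equation}

\begin{lemma}[Distortion]\label{lem:dist}
For each $B\ge1$ there are $\kappa,C_B>0$ with the following property. Let $g,\tilde g\in\cS$ and $x,\tilde x\in\PP$, and put $\sigma=\dist(x,\tilde x)+\dist(g,\tilde g)$. Assume that $\sigma A_n(x)\le\kappa$, and that either $\tilde g=g$ or $\sum_{k\le n}1/D_k(x)\le B$. Then for $k\le n$, with tildes referring to $(\tilde g,\tilde x)$,
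\[\dist(g^kx,\tilde g^k\tilde x)\le C_B\,\sigma D_k,\qquad \tfrac12D_k\le\tilde D_k\le2D_k,\qquad|\tilde R_k-R_k|\le1 .\]
\end{lemma}

\begin{proof}
Put $e_k=\dist(g^kx,\tilde g^k\tilde x)$, $\delta_k=\delta(g^kx)$ and $\sigma'=\dist(g,\tilde g)$. Then
\[\frac{e_{k+1}}{D_{k+1}}\le\frac{e_k}{D_k}\Bigl(1+C\frac{e_k}{\delta_k}\Bigr)+\frac{C\sigma'}{D_{k+1}} .\]
Let $C_B=2(1+CB)$. If $k<n$ and $e_l\le C_B\sigma D_l$ for $l\le k$, then $\sum_{l\le k}e_l/\delta_l\le C_B\kappa$. For small $\kappa$, the displayed inequality then gives $e_{k+1}\le C_B\sigma D_{k+1}$. This proves the first bound by induction.

Also $\sigma'\le B\sigma D_k$, so $\sum_{k<n}(e_k+\sigma')/\delta_k\le(C_B+B)\kappa$. At time $k$, the values of $\log|g'|$ and of $\log\delta$ on the two orbits differ by at most $C(e_k+\sigma')/\delta_k$. Summing gives the other two bounds.
\end{proof}

Put $\chi=\log(3/2)$ and assume $\eta\le\chi/2$. A \emph{return} of the orbit of $z$ is a time $t$ with $\delta(g^tz)<\eps$.

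\begin{lemma}\label{lem:exp}
One can choose $W_\eps$ so that every $g\in W_\eps$ has the following properties.
\begin{enumerate}
\item[(a)] $D_n(z)\ge c\,\eps\,e^{\chi n-R_n(z)}$ for all $z$ and $n$. The factor $\eps$ can be omitted if $\dist(z,P)\le\eps^2$ or if $n$ is a return.
\item[(b)] If $\dist(z,P)\le\eps^2$, then for every $n$ there are at most $n/M_\eps$ returns in $[0,n)$, where $M_\eps=c\log(1/\eps)$.
\item[(c)] $\dist(v_j,P)\le\eps^2$, and $R_n(v_j)=0$ for $n\le1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) follows from continuity. For (b), the image of a point with $\delta<\eps$ is within $C\eps^2$ of the invariant set $P$. A point that close to $P$ needs $c\log(1/\eps)$ steps to leave a fixed neighbourhood of $P$.

For (a), let $\dist_0$ be the flat distance for $f$, let $P_0=P(f)$, and let $\mathcal C$ be the critical set of $f$. Choose $c_0>0$ with $\dist_0\ge c_0\dist$. The metric
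\[\rho=\min\Bigl(1,\frac{\dist_0(z,P_0)}{c_0\eps}\Bigr)\,|q_{\gamma_0}|^{1/2}\]
is continuous and positive. Its ratio to the spherical metric is comparable to
\[1/\max\bigl(\eps,\dist(z,P_0)^{1/2}\bigr).\]
The map $f$ multiplies the flat metric by $a$, and $\dist_0(f(z),P_0)=a\dist_0(z,P_0\cup\mathcal C)$. Therefore $|f'|_\rho\ge a\min(1,\delta/\eps)$. The quotient $|g'(z)|_\rho/\min(1,\delta(z)/\eps)$ extends continuously to all $(g,z)$, because the critical points are simple. As $a\ge2$, it is at least $3/2$ for $g$ near $f$. Multiplying along the orbit and returning to the spherical metric gives (a).
\end{proof}

Define
\[\cG_\eps=\{g\in W_\eps:\ R_n(v_j)\le\eta n\text{ for all }n\text{ and }j\}.\]
By Lemma~\ref{lem:exp}, maps in $\cG_\eps$ are Collet--Eckmann:
\begin{equation}\label{eq:CE}
D_n(v_j)\ge c\,e^{\chi n/2}.
\end{equation}
For $g\in\cG_\eps$ we can therefore define linear maps $\ell_j:T_g\cS\to T_{v_j}\PP\simeq\C$ by
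\[\ell_j(\dot g)=\dot v_j+\sum_{k\ge0}\frac{\dot g(g^kv_j)}{(g^{k+1})'(v_j)} .\]

\begin{proposition}[Transversality]\label{prop:trans}
If $W_\eps$ is small enough, then $\ell_1,\dots,\ell_N$ are linearly independent for every $g\in\cG_\eps$ with $u(g)\ne0$.
\end{proposition}

\begin{proof}
Define a vector field $V$ on $\PP$ by
\[V(\Theta_\gamma(x+\gamma y))=\partial_\gamma\bigl[\Theta_\gamma(x+\gamma y)\bigr],\qquad x,y\in\R .\]
It is the velocity of a holomorphic motion of the sphere, and it is smooth off $P$. In the moving coordinate $U=(x+\gamma y)^2$, this velocity is
\[V(U)=2y(x+\gamma y)=\frac{U-|U|}{i\im\gamma}.\]
In particular $V$ is Lipschitz. Differentiating \eqref{eq:lattes} gives $\partial_\gamma f_\gamma+f_\gamma'V=V\circ f_\gamma$.

For $\dot g\in T_g\cS$, put
\[E=\dot g+\dot\gamma\,(g'V-V\circ g),\qquad\sigma=\|\dot u\|+\|u\|\,|\dot\gamma| .\]
The vector $E(z)$ is a difference of two velocities at $g(z)$, so it may be computed in moving coordinates. We claim that
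\begin{equation}\label{eq:E}
|E(z)|\le C\sigma\dist(z,P).
\end{equation}
By Lemma~\ref{lem:coord}, in local charts $g-f_\gamma=O(\|u\|)$ in the $C^1$ norm, and $\dot g-\dot\gamma\,\partial_\gamma f_\gamma=O(\sigma)$. As $V$ is Lipschitz, $E=O(\sigma)$. This proves \eqref{eq:E} away from $P$. Near $P$, \eqref{eq:local} gives
\[\dot g(U)=O(\sigma|U|),\qquad g'(U)=d+O(\|u\|),\qquad V(g(U))=d\cdot V(U)+O(\|u\||U|),\]
which proves \eqref{eq:E} there too.

Suppose that $\ell_j(\dot g)=0$ for all $j$. Fix $j$ and put $x_k=g^k(v_j)$ and $e_k=\dot x_k-\dot\gamma V(x_k)$. Then $e_{k+1}=g'(x_k)e_k+E(x_k)$. By \eqref{eq:chain} and \eqref{eq:CE}, $e_k/(g^k)'(v_j)\to\ell_j(\dot g)=0$. Hence
\[|e_0|\le\sum_{k\ge0}\frac{|E(x_k)|}{D_{k+1}(v_j)}\le C\sigma\sum_{k\ge0}\min(1,C^k\|u\|)\,e^{-\chi k/2}=o(1)\,\sigma ,\]
where $o(1)\to0$ uniformly as $\|u\|\to0$. In the coordinate $U$ this reads
\begin{equation}\label{eq:kernel}
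\dot u_j=\dot\gamma\,\frac{u_j-|u_j|}{i\im\gamma}+o(1)\,\sigma .
\end{equation}
It follows that $\sigma\le C\|u\||\dot\gamma|$. Lemma~\ref{lem:coord} gives $\sum u_j=O(\|u\|^2)$ and $\sum\dot u_j=O(\|u\|\sigma)$. Summing \eqref{eq:kernel} over $j$ therefore gives
\[|\dot\gamma|\sum_j|u_j|=o(1)\,|\dot\gamma|\,\|u\| .\]
Since $u\ne0$, we get $\dot\gamma=0$. Then $\sigma=0$, so $\dot u=0$ and $\dot g=0$.
\end{proof}

\begin{proposition}[Approximation]\label{prop:large}
Let $h:\Lambda\to\cS$ be holomorphic. Suppose that $g=h(\lambda_1)$ lies in $\cG_\eps$, that $u(g)\neq0$, and that $\dd h$ has rank $m$ at $\lambda_1$. Then $\lambda_1$ is a limit of parameters at which $m$ critical points fall transversally onto repelling cycles. Moreover, $g\in\overline{\PCF}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:trans} there is a set $I$ of $m$ indices such that the forms $\ell_j\circ\dd h$, $j\in I$, are independent.

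Call $n$ \emph{hyperbolic} for $v_j$ if $R_n(v_j)-R_k(v_j)\le\chi(n-k)/4$ for all $k<n$. At such a time, Lemma~\ref{lem:exp}(a) gives
\[\frac{D_k}{\delta(g^kv_j)\,D_n}\le C\eps^{-2}e^{-\chi(n-k)+2(R_n-R_k)}\le C\eps^{-2}e^{-\chi(n-k)/2},\]
so $A_n(v_j)\le C\eps^{-2}D_n(v_j)$. Working backwards from $n$, one covers the non-hyperbolic times in $[1,n]$ by disjoint intervals $(k,l]$ with $R_l-R_k>\chi(l-k)/4$. So there are at most $4\eta n/\chi$ of them.

For $T>0$, let $n_j(T)$ be the first $n$ with $D_n(v_j)\ge e^T$. Then $D_{n_j(T)}(v_j)\le Ce^T$, and $n_j(T)\le CT$ for large $T$ by \eqref{eq:CE}. Each value of $n_j$ is taken on an interval of length at most $C$. Hence the set of $T\in[T_0,2T_0]$ for which some $n_j(T)$ is not hyperbolic for $v_j$ has length at most $C\eta T_0$. This is less than $T_0$ for small $\eta$. So there is a sequence $T\to\infty$ along which all the $n_j(T)$ are hyperbolic.

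Along this sequence, define
\[\Xi^T_j(w)=\tilde g^{\,n_j(T)}(v_j(\tilde g)),\qquad\tilde g=h(\lambda_1+e^{-T}w).\]
Since $A_{n_j(T)}(v_j)\le C\eps^{-2}e^T$, Lemma~\ref{lem:dist} applies for $w$ in a ball independent of $T$. With \eqref{eq:chain} and \eqref{eq:CE}, it shows that the derivatives of the $\Xi_j^T$ are uniformly bounded on this ball. Let $\Xi=(\Xi_j)_{j\in I}$ be a subsequential limit. By \eqref{eq:chain}, the differential of $\Xi_j$ at $0$ is a nonzero multiple of $\ell_j\circ\dd h$. So $\Xi$ is a submersion near $0$.

By \eqref{eq:CE}, each $v_j$ is in the Julia set of $g$, and hence so is $\Xi_j(0)$. Choose repelling periodic points $z_j$ of $g$ close to $\Xi_j(0)$, with continuations $z_j(\tilde g)$. The system $\Xi_j(w)=z_j$, $j\in I$, has a transverse solution. Therefore so does the system $\Xi^T_j(w)=z_j(\tilde g)$ for large $T$ in the subsequence. The corresponding parameters tend to $\lambda_1$.

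For the last assertion take $h=\mathrm{id}_\cS$ and $m=N$. The maps obtained are strictly postcritically finite. They have $u\ne0$, so they are not Latt\`es maps.
\end{proof}

\section{Parameter exclusion and proof of Theorem \ref{thm:A}}

We first show that, at the first failure of the condition $R_n\le\eta n$, the returns have been deep relative to the scale of bounded distortion.

\begin{lemma}\label{lem:deep}
Let $g\in W_\eps$ and $\dist(y,P)\le\eps^2$. Suppose that $R_k(y)\le\eta k$ and $R_k(v_j)\le\eta k$ for all $j$ and all $k<n$, but that $R_n(y)>\eta n$. Write $x_k=g^k(y)$, $\delta_k=\delta(x_k)$, $D_k=D_k(y)$ and $A_k=A_k(y)$. Then
\[\sum_{\text{returns }t<n}\log^+\frac{D_t}{\delta_tA_t}\ \ge\ \frac{\eta n}2 .\]
\end{lemma}

\begin{proof}
We have $\delta_k>0$ for $k<n-1$. If $\delta_{n-1}=0$, the sum is infinite, so assume $\delta_{n-1}>0$.

Let $t<n$ be a return, of depth $r=\log(\eps/\delta_t)$. Let $v$ be the image of the critical point nearest to $x_t$, so that $\dist(x_{t+1},v)\asymp\delta_t^2$. Let $p$ be the largest integer in $[0,n-1-t]$ such that
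\[\dist(x_{t+1},v)\,A_p(v)\le\kappa,\]
where $\kappa$ is given by Lemma~\ref{lem:dist} with $B=1$. Since $t\ge1$, we have $p+1<n$.

If $p\geq1$, then $A_p(v)\ge D_{p-1}(v)\ge ce^{\chi p/2}$. So in all cases $p+1\le C(r+\log(1/\eps))$. If $R_{p+1}(v)\neq0$, then $p+1>1/\eps$ by Lemma~\ref{lem:exp}(c). This forces $r\ge\log(1/\eps)$, and then $R_{p+1}(v)\le\eta(p+1)\le2C\eta r$. For small $\eta$ we conclude, using Lemma~\ref{lem:dist} for the second inequality, that
\begin{equation}\label{eq:bound}
R_{p+1}(v)\le r/8,\qquad R_p(x_{t+1})\le r/8+1 .
\end{equation}

Define the \emph{free} returns $t_1<\dots<t_h<n$ as follows. The first return is $t_1$. If $p_i$ is the integer attached above to $t_i$, then $t_{i+1}$ is the first return after time $t_i+p_i$. Let $r_i$ be the depth of $t_i$, and put $b_i=\log^+(\eps A_{t_i}/D_{t_i})$. By \eqref{eq:bound},
\begin{equation}\label{eq:total}
\eta n<R_n(y)\le\tfrac98\sum r_i+h .
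\end{equation}
We claim that
\begin{equation}\label{eq:b}
b_1\le C,\qquad b_{i+1}\le(b_i-r_i)^++r_i/4+C\quad(i<h).
\end{equation}
The first bound holds because $A_{t_1}\le\eps^{-1}\sum_{k<t_1}D_k\le C\eps^{-1}D_{t_1}$, by Lemma~\ref{lem:exp}(a).

For the second, drop the index $i$ and write $t'=t_{i+1}$. The returns strictly between $t$ and $t'$ have total depth at most $r/8+1$. Since $t'$ is a return, Lemma~\ref{lem:exp}(a) gives
\[\Sigma:=\sum_{t<k\le t'}D_k\le Ce^{r/8}D_{t'} .\]
The same bound on the depths gives
\[\sum_{t<k<t'}D_k/\delta_k\le C\eps^{-1}e^{r/8}\,\Sigma .\]
Since $t+p+1\le t'\le n-1$, the maximality of $p$ gives $\delta_t^{-2}\le CA_{p+1}(v)$. By \eqref{eq:bound} and Lemma~\ref{lem:dist},
\[\frac{D_t}{\delta_t}\le C\frac{D_{t+1}}{\delta_t^2}\le C\eps^{-1}e^{r/8}\sum_{l\le p}D_{t+1}D_l(v)\le C\eps^{-1}e^{r/8}\,\Sigma .\]
Finally, $A_t\le e^{b-r}D_t/\delta_t$. Adding these estimates gives
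\[A_{t'}\le C\eps^{-1}e^{r/4}(1+e^{b-r})D_{t'},\]
which proves \eqref{eq:b}.

Put $b_{h+1}=0$. The identity $(r-b)^+=r-b+(b-r)^+$ and \eqref{eq:b} give
\[(r_i-b_i)^+\ge\tfrac34r_i+b_{i+1}-b_i-C\qquad(1\le i\le h).\]
Sum over $i$, and use \eqref{eq:total} and $h\le n/M_\eps$. For small $\eps$ we get
\[\sum(r_i-b_i)^+\ge\tfrac23\eta n-Cn/M_\eps\ge\eta n/2 .\]
Since $\log\bigl(D_{t_i}/(\delta_{t_i}A_{t_i})\bigr)\ge r_i-b_i$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:curve}
Let $s\mapsto g_s$ be a holomorphic disc in $\cS$ with $g_0=f$. For every sufficiently small $\eps$ there is $\theta>0$ such that
\[\area\{|s|<\varrho:\ g_s\notin\cG_\eps\}=O(\varrho^{2+\theta})\qquad(\varrho\to0).\]
\end{proposition}

\begin{proof}
In this proof $c,C,K$ may depend on the disc, but not on $\eps$, $\varrho$ or $n$. We take $\varrho$ small in terms of $\eps$. It suffices to prove the estimate on the annulus $\mathcal A=\{\varrho/2\le|s|\le\varrho\}$. Let $\mathcal A'=\{\varrho/4\le|s|\le2\varrho\}$ and $\mu=\varrho^{-1/2}$.

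\smallskip
\emph{Step 1: starting points.}
If $u_j(g_s)\equiv0$, the orbit of $v_j$ has no returns. Otherwise call $j$ \emph{active}, and write $u_j(g_s)=a_js^{k_j}(1+O(s))$ with $a_j\ne0$ and $k_j\ge1$. Choose $m_j=O(\log(1/\varrho))$ with $d^{m_j}\varrho^{k_j}\asymp\varrho^{1/2}$, and put $y_j(s)=g_s^{m_j}(v_j(g_s))$. By \eqref{eq:escape}, for $|s|\le4\varrho$ we have $R_{m_j}(v_j)=0$ and
\[U(y_j(s))=a_jd^{m_j}s^{k_j}\bigl(1+O(\varrho\log(1/\varrho))\bigr).\]
Cauchy's estimates then give
\begin{equation}\label{eq:start}
\dist(y_j(s),P)\asymp\mu\varrho,\qquad|y_j'(s)|\asymp\mu\qquad(s\in\mathcal A').
\end{equation}

\smallskip
\emph{Step 2: the type of an excluded parameter.}
Let $s\in\mathcal A$ with $g_s\notin\cG_\eps$. There is a least $n$ such that $R_n(y_j(s))>\eta n$ for some active $j$. Fix such a $j$. By \eqref{eq:start}, $n\ge c\log(1/\varrho)\ge M_\eps$. Lemma~\ref{lem:deep} applies to $y=y_j(s)$, and we use its notation.

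To each return $t<n$ attach the integers
\[\alpha=\lfloor\log_2A_t\rfloor,\qquad\beta=\min\bigl(\lfloor\log_2(D_t/\delta_t)\rfloor,\ \alpha+n\bigr).\]
List the returns with $\beta>\alpha$ as $t_1<\dots<t_h$, with attached integers $\alpha_i,\beta_i$. Then $h\le n/M_\eps$, and
\begin{equation}\label{eq:type}
0\le\alpha_1<\beta_1\le\alpha_2<\dots\le\alpha_h<\beta_h\le Kn,\qquad\sum(\beta_i-\alpha_i)\ge\eta n/2 .
\end{equation}
The ordering holds because $A_{t'}\ge D_t/\delta_t$ for $t'>t$. The bound $Kn$ holds because $D_k\le C^n$ and $1/\delta_k\le e^{\eta n}/\eps\le C^n$ for $k\le n-2$. By Lemma~\ref{lem:deep}, the sum is at least $\min\bigl(n,\ \eta n/(2\log2)-n/M_\eps\bigr)$, which is at least $\eta n/2$ for small $\eps$.

The \emph{type} of $s$ consists of $n$, $j$, the integers $t_i,\alpha_i,\beta_i$, and the indices of the critical points nearest to the $x_{t_i}$. Each of the three lists of integers is a subset of $[0,Kn]$ with at most $n/M_\eps$ elements. So there are at most $(CM_\eps^3)^{n/M_\eps}$ types with a given $n$.

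\smallskip
\emph{Step 3: parameters of the same type cluster.}
We claim that $2^{-\alpha_i}\le C\mu\varrho$, and that for $s,s'$ of the same type,
\begin{equation}\label{eq:cluster}
|s-s'|\le c\,2^{-\alpha_i}/\mu\quad\Longrightarrow\quad|s-s'|\le C\,2^{-\beta_i}/\mu .
\end{equation}
Write $t=t_i$, and evaluate $A_t$ and $D_t$ at $s$. Let $z\in P$ be nearest to $y$. Either $\dist(y,z)A_t>\kappa$, or Lemma~\ref{lem:dist} gives
\[c\le\dist(g_s^ty,g_s^tz)\le C\dist(y,z)D_t\le C\dist(y,z)A_t .\]
In both cases $1/A_t\le C\mu\varrho$, which is the first claim.

Thus, for small $c_1$, the disc $\Omega$ of centre $s$ and radius $c_12^{-\alpha_i}/\mu$ lies in $\mathcal A'$. By Lemma~\ref{lem:exp}(a) and the minimality of $n$, we have $D_k\ge ce^{\chi k/2}$ for $k\le t$. By \eqref{eq:start}, Lemma~\ref{lem:dist} therefore applies to $(g_{s'},y_j(s'))$ for all $s'\in\Omega$. The sum in \eqref{eq:chain} is $O(1)$, while $\mu$ is large. So $\xi(s')=g_{s'}^t(y_j(s'))$ satisfies
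\[|\xi'|\asymp\mu D_t\quad\text{on }\Omega .\]
The set $\xi(\Omega)$ has diameter at most $Cc_1D_t/A_t\le Cc_1$, so it lies in one chart. Cauchy's estimates now give
\[\dist(\xi(s),\xi(s'))\ge c\mu D_t|s-s'|\]
on a concentric disc of proportional radius. If $s'$ has the same type as $s$, then $\xi(s)$ and $\xi(s')$ are near the same critical point, which moves with bounded speed. Hence
\[\dist(\xi(s),\xi(s'))\le\delta_t(s)+\delta_t(s')+C|s-s'|\le3\cdot2^{-\beta_i}D_t+C|s-s'| .\]
Since $\mu D_t\ge c\mu$ is large, \eqref{eq:cluster} follows.

\smallskip
\emph{Step 4: counting.}
Let $Y$ be the set of parameters of one type. Let $\nu(k)$ be the number of squares of the standard grid of side $2^{-k}/\mu$ that meet $Y$. Step 3 gives
\[\nu(\alpha_1)\le C(\varrho\mu2^{\alpha_1})^2,\qquad\nu(\beta_i)\le C\nu(\alpha_i).\]
Trivially, $\nu(\alpha_{i+1})\le4^{\alpha_{i+1}-\beta_i}\nu(\beta_i)$. By \eqref{eq:type}, $Y$ is covered by squares of total area
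\[\nu(\beta_h)4^{-\beta_h}\mu^{-2}\le C^{h+1}\varrho^2\,4^{-\sum(\beta_i-\alpha_i)}\le C^{h+1}\varrho^2\,2^{-\eta n}.\]
The types with a given $n$ thus contribute at most $(CM_\eps^3)^{n/M_\eps}2^{-\eta n}\varrho^2$. For small $\eps$ this is at most $2^{-\eta n/2}\varrho^2$. Summing over $n\ge c\log(1/\varrho)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After shrinking $\Lambda$ and conjugating, the family is given by a holomorphic map $h:\Lambda\to\cS$ of generic rank $m$, with $h(0)=f$ and $u\circ h\not\equiv0$. Let $\cG$ be the union of the Borel sets $\cG_{1/l}$ over all large integers $l$.

By Proposition~\ref{prop:curve}, $h^{-1}(\cG)$ has density one at $0$ in every complex line through $0$. In polar coordinates, the proportion of its complement in a ball centred at $0$ is at most $k$ times the average of the proportions in these lines. By dominated convergence, $h^{-1}(\cG)$ has density one at $0$ in $\Lambda$.

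Let $\Lambda_*$ be $h^{-1}(\cG)$ minus the null sets $\{u\circ h=0\}$ and $\{\operatorname{rank}\dd h<m\}$. Then (1) follows from \eqref{eq:CE}, and (2) and (3) follow from Proposition~\ref{prop:large}. The estimate for $k=1$ is Proposition~\ref{prop:curve}.
\end{proof}

As an application, one can approximate $f$ while changing only two critical orbits, chosen at will.

\begin{corollary}
Let $I\subset\{1,\dots,N\}$. Then $f$ is a limit of maps $g\in\cS\cap\PCF$ with $v_j(g)\in P(g)$ for all $j\notin I$ if and only if $|I|\ge2$.
\end{corollary}

\begin{proof}
Let $X=\{u_j=0\text{ for all }j\notin I\}$. By Lemma~\ref{lem:coord}, near $f$ this is the Latt\`es curve if $|I|\le1$, and a manifold of dimension $|I|$ otherwise. In the second case apply Theorem~\ref{thm:A}(1),(3) to $X$. The points $c_j$ with $j\notin I$ land persistently on repelling cycles in $X$. So the $|I|$ critical points that fall transversally are those indexed by $I$.
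\end{proof}

\section{Proof of Theorem \ref{thm:B}}

\subsection*{An exact formula for $L$}
Let $g\in\cS$ and $q=q_{\gamma(g)}$. Let $\nu=2|q|/\im\gamma$ be the flat probability measure, and let $p_j\in P$ be the point near $v_j$. Consider the rational function
\[Q=\frac{g^*q}{d\cdot q}.\]
Then $d^{-1}g^*\nu=|Q|\nu$, so $\int|Q|\,\nu=1$. The divisor of $Q$ is $2\sum[c_j]-g^*[P]+[P]$. Its image under $g$ is $2\sum[v_j]-d\,[P]+g_*[P]$. This vanishes for $g=f_\gamma$, and $g$ and $f_\gamma$ agree on $P$. Hence
\begin{equation}\label{eq:div}
g_*\operatorname{div}Q=2\sum_j\bigl([v_j]-[p_j]\bigr).
\end{equation}

Let $\varphi$ be a continuous solution of $\ddc\varphi=(|Q|-1)\nu$; its regularity is checked below. Put $G=\sum_{k\ge0}d^{-k}\varphi\circ g^k$. Then $\mu_g=\lim d^{-n}(g^n)^*\nu=\nu+\ddc G$, and so
\[\mu_g=|Q|\nu+d^{-1}\ddc(G\circ g).\]
The measure $\mu_g$ has continuous potentials, so $L$ can be computed in the flat metric. In that metric the norm of $g'$ is $a|Q|^{1/2}$. Put $\Phi(x)=x\log x-x+1$. Integrating by parts and using \eqref{eq:div}, we obtain
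\begin{equation}\label{eq:exact}
L(g)-\log a=\frac12\int\log|Q|\,\mu_g=\frac12\int\Phi(|Q|)\,\nu+\frac1d\sum_j\bigl(G(v_j)-G(p_j)\bigr).
\end{equation}

\subsection*{The main term}
Near $c_j$ choose a coordinate $\zeta$, holomorphic in $g$, with $U\circ g=u_j+a^2\zeta^2$. It is a flat coordinate when $u=0$. So on a fixed disc $|\zeta|\le c$,
\begin{equation}\label{eq:Q}
q=(1+O(\|u\|))\,\dd\zeta^2,\qquad Q=(1+O(\|u\|))\,\frac{\zeta^2}{\zeta^2+u_j/d}.
\end{equation}
Outside these discs $Q$ has no poles, so $Q=1+O(\|u\|)$ there by the maximum principle. That region contributes $O(\|u\|^2)$ to $\int\Phi(|Q|)\nu$.

Let $F_j=|\zeta^2/(\zeta^2+u_j/d)|$, and let $\dd A$ be Euclidean area. By scaling,
\[\int_{|\zeta|\le c}|F_j\log F_j|\,\dd A=O\bigl(\|u\|\log(1/\|u\|)\bigr),\qquad\int_{|\zeta|>c}\Phi(F_j)\,\dd A=O(\|u\|^2).\]
Together with \eqref{eq:Q} and the identity $\Phi(kx)=\Phi(x)+(k-1)x\log x+x\Phi(k)$, this gives
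\[\frac12\int\Phi(|Q|)\,\nu=\frac{\mathcal I\,\|u\|}{d\,\im\gamma}+O\bigl(\|u\|^2\log(1/\|u\|)\bigr),\qquad\mathcal I=\int_\C\Phi(F)\,\dd A,\quad F=\Bigl|\frac{\zeta^2}{\zeta^2-1}\Bigr| .\]

To compute $\mathcal I$, substitute $w^2=\zeta^2-1$. This is a bijection modulo signs, with Jacobian $F$. It takes $\{|\zeta|<T\}$ to $\Omega_T=\{|w^2+1|<T^2\}$, whose boundary is
\[|w|=T-\frac{\cos(2\arg w)}{2T}+O(T^{-3}).\]
Hence $\int_{|\zeta|<T}(F-1)\,\dd A=\area\Omega_T-\pi T^2\to0$. By Jensen's formula,
\[\int_{|\zeta|<T}F\log F\,\dd A=\int_{\Omega_T}\log|1+w^{-2}|\,\dd A\longrightarrow\int_{|w|<1}2\log\frac1{|w|}\,\dd A=\pi .\]
So $\mathcal I=\pi$.

\subsection*{The error term}
By \eqref{eq:Q} and the bound outside the discs, the spherical density of $(|Q|-1)\nu$ has $L^{4/3}$ norm $O(\|u\|^{3/4})$. Here we use that $|\zeta^2-1|^{-1}\in L^{4/3}(\C)$ and that $|U|^{-1}$ is locally in $L^{4/3}$. By scaling, the $L^4(\C)$ norm of $\log|z-\cdot|-\log|z'-\cdot|$ is $C|z-z'|^{1/2}$. H\"older's inequality therefore gives
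\[|\varphi(z)-\varphi(z')|\le C\|u\|^{3/4}\dist(z,z')^{1/2}.\]
By \eqref{eq:local}, $\dist(g^kv_j,g^kp_j)\le C(2d)^k\|u\|$ while the orbit stays near $P$. Afterwards this bound is trivial. Since $d\ge4$,
\[|G(v_j)-G(p_j)|\le C\|u\|^{5/4}\sum_{k\ge0}(2/d)^{k/2}=O(\|u\|^{5/4}).\]
With \eqref{eq:exact}, this proves the expansion of $L$. After shrinking $\cS$, we have $L-\log a\asymp\|u\|$.

\subsection*{The bifurcation measure}
Let $H=\{w\in\C^N:\sum w_j=0\}$. For $(\gamma,w)\in\Gamma\times H$ and small $r>0$, let $\iota_r(\gamma,w)\in\cS$ be the map with coordinates $(\gamma,rw_1,\dots,rw_{N-1})$. By Lemma~\ref{lem:coord} and the expansion of $L$,
\[\frac{L\circ\iota_r-\log a}{r}\longrightarrow\Psi(\gamma,w):=\frac{\pi\|w\|}{d\,\im\gamma}\]
locally uniformly on $\Gamma\times H$. The Monge--Amp\`ere operator is continuous under locally uniform convergence of continuous plurisubharmonic functions \cite{BT}. So $r^{-N}\iota_r^*\mu_\bif\to(\ddc\Psi)^N$ weakly. The limit gives no mass to proper analytic sets, since $\Psi$ is continuous.

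Off the hyperplanes $w_j=0$, pass to the cover $w_j=\tau_j^2$, of degree $2^N$. Write $\tau=x+\gamma y$ with $x,y\in\R^N$ (the Betti coordinates). The equation $\sum\tau_j^2=0$ says that
\begin{equation}\label{eq:betti}
x=-(\re\gamma)\,y+x^\perp,\qquad x^\perp\perp y,\qquad|x^\perp|=(\im\gamma)\,|y|,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Thus $(x,y)$ determines $\gamma$, and $(x,y)$ are real coordinates on the cover. Since $2(\im\tau_j)^2=|w_j|-\re w_j$,
\[\Psi=\frac{2\pi}d\sum_j\frac{(\im\tau_j)^2}{\im\gamma}=\frac{2\pi}d(\im\gamma)|y|^2,\qquad\ddc\Psi=\frac2d\sum_j\dd x_j\wedge\dd y_j .\]
The second formula follows from the standard identity
\[i\partial\bar\partial\,\frac{(\im\tau_j)^2}{\im\gamma}=\frac{i}{2\im\gamma}(\dd\tau_j-y_j\dd\gamma)\wedge\overline{(\dd\tau_j-y_j\dd\gamma)}=\dd x_j\wedge\dd y_j .\]
Hence $(\ddc\Psi)^N$ is the image of $N!\,d^{-N}$ times Lebesgue measure in $(x,y)$.

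Let $s_k$ be the area of the unit $k$-sphere, and let $t=|y|$. By \eqref{eq:betti}, the image of Lebesgue measure in the variables $(t,\gamma)$ is
\[s_{N-1}s_{N-2}\,t^{2N-1}(\im\gamma)^{N-2}\,\dd t\;\dd\re\gamma\;\dd\im\gamma,\qquad s_{N-1}s_{N-2}=\frac{2^N\pi^{N-1}}{(N-2)!}.\]
Integrate over $t^2<d/(2\pi\im\gamma)$. The $(\ddc\Psi)^N$-mass of $\{\gamma\in\Delta,\ \Psi<1\}$ is then the hyperbolic area of $\Delta$ multiplied by
\[\frac{N!}{d^N}\cdot\frac{2^N\pi^{N-1}}{(N-2)!}\cdot\frac1{2N}\Bigl(\frac d{2\pi}\Bigr)^N=\frac{N-1}{2\pi}.\]
The sets $\{\gamma\in\Delta,\ \Psi<b\}$ are relatively compact, and their boundaries have zero mass. The set $\{\gamma\in\Delta,\ L\circ\iota_r<\log a+r\}$ lies between two of them, with $b=1\pm o(1)$. Weak convergence gives the stated asymptotic. \qed

\section{Proof of Theorem \ref{thm:C}}

The lower bound is \eqref{eq:card}. Recall that $\C/(\Z+\gamma_0\Z)$ has complex multiplication exactly when $\gamma_0$ is quadratic over $\Q$. The preperiodic points of $f$ form the set $\Theta_{\gamma_0}(\Q+\gamma_0\Q)$, and all cycles of $f$ are repelling.

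\smallskip
\emph{Necessity.} Let $g\to f$ along a sequence in $\cS\cap\PCF$ with $d^{n(g)}\|u\|$ bounded. Put $m=n(g)-K$, where the integer $K$ is fixed so that $d^m\|u\|\le U_0/2$. Pass to a subsequence with $d^mu\to w$ and $g^m(v_j)\to z_j$. By \eqref{eq:card}, Lemma~\ref{lem:coord} and \eqref{eq:escape},
\[w\ne0,\qquad\sum w_j=0,\qquad U(z_j)=w_j .\]

We show that each $z_j$ is preperiodic for $f$. This is clear if $w_j=0$. Otherwise, choose $k<l\le n(g)$ with $g^k(v_j)=g^l(v_j)$. The points $v_j,\dots,g^m(v_j)$ are distinct, so $m<l\le m+K$. We may assume that $l-m$ is constant, and that $l-k$ is either constant or tends to infinity. In the first case $f^{l-m}(z_j)$ is periodic. In the second case $m-k\to\infty$, so $\dist(g^k(v_j),P)\to0$ by \eqref{eq:escape}, and $f^{l-m}(z_j)\in P(f)$.

Hence $w_j=(x_j+\gamma_0y_j)^2$ for some $x,y\in\Q^N$, not both zero. The relation $\sum w_j=0$ becomes
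\[|y|^2\gamma_0^2+2(x\cdot y)\gamma_0+|x|^2=0,\]
so $\gamma_0$ is quadratic.

\smallskip
\emph{Sufficiency.} If $\gamma_0$ is quadratic, then $\re\gamma_0$ and $(\im\gamma_0)^2$ are rational. By Lagrange's four-square theorem, $(\im\gamma_0)^2=x_2^2+\dots+x_5^2$ with $x_j\in\Q$. Note that $N\ge6$. For a large prime $p$, put
\[\tau_1(\gamma)=\frac{\gamma-\re\gamma_0}p,\qquad\tau_j=\frac{x_j}p\quad(2\le j\le5),\qquad\tau_j=0\quad(j>5).\]
Then $\sum\tau_j(\gamma)^2$ has a simple zero at $\gamma_0$, and $\sum|\tau_j(\gamma_0)|^2<U_0/4$.

Let $z_j$ be the point with $U(z_j)=\tau_j(\gamma_0)^2$ in the disc around $f^2(v_j)\in P(f)$. If $\tau_j=0$, then $z_j\in P(f)$. Otherwise $z_j$ is the image of a torsion point of order divisible by $p$. As $p\nmid2a$, its orbit then avoids $P(f)$. In both cases the orbit of $z_j$ contains no critical point. So $z_j$ has a holomorphic continuation $z_j(g)$ that lands on a repelling cycle, and $U(z_j(f_\gamma))=\tau_j(\gamma)^2$.

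By \eqref{eq:lattes}, $f^m(v_j)=f^2(v_j)$ for all even $m\ge2$. For such $m$, consider the $N$ equations
\[g^m(v_j(g))=z_j(g),\qquad g=\iota_{d^{-m}}(\gamma,w),\]
on the $N$-dimensional space $\Gamma\times H$, near the point $(\gamma_0,(\tau_j(\gamma_0)^2)_j)$. By \eqref{eq:escape}, written in the coordinate $U$, they converge uniformly to the equations $w_j=\tau_j(\gamma)^2$ as $m\to\infty$. That point is a simple solution of the limit system, and it has $w\neq0$. So for large even $m$ there is a solution $g_m$, with $g_m\to f$ and $\|u(g_m)\|\asymp d^{-m}$. The map $g_m$ lies in $\PCF$, and $n(g_m)\le m+O(1)$. \qed

\begin{thebibliography}{AGMV}

\bibitem[As1]{As1} M. Aspenberg, \emph{The Collet--Eckmann condition for rational functions on the Riemann sphere}, Math. Z. 273 (2013).

\bibitem[As2]{As2} M. Aspenberg, \emph{Slowly recurrent Collet--Eckmann maps on the Riemann sphere}, arXiv:2103.14432.

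\bibitem[AGMV]{AGMV} M. Astorg, T. Gauthier, N. Mihalache and G. Vigny, \emph{Collet, Eckmann and the bifurcation measure}, Invent. Math. 217 (2019); arXiv:1705.06114.

\bibitem[BB]{BB} G. Bassanelli and F. Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbb P^k$}, J. Reine Angew. Math. 608 (2007), 201--235.

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[BC]{BC} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. 122 (1985), 1--25.

\bibitem[BE]{BE} X. Buff and A. Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in Complex Dynamics, A K Peters, 2009, 491--512.

\bibitem[BG]{BG} X. Buff and T. Gauthier, \emph{Perturbations of flexible Latt\`es maps}, Bull. Soc. Math. France 141 (2013); arXiv:1111.5451.

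\bibitem[DeM]{DeM} L. DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. 326 (2003), 43--73.

\bibitem[DM]{DM} L. DeMarco and N. M. Mavraki, \emph{Dynamical relations on $\mathbb P^1$, higher bifurcations, and arithmetic bigness}, arXiv:2610.40147.

\bibitem[Du]{Du} R. Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. 22 (2013); arXiv:1202.3249.

\bibitem[GS]{GS} B. Gao and W. Shen, \emph{Summability implies Collet--Eckmann almost surely}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem[GOV]{GOV} T. Gauthier, Y. Okuyama and G. Vigny, \emph{Hyperbolic components of rational maps: quantitative equidistribution and counting}, Comment. Math. Helv. 94 (2019); arXiv:1705.05276.

\bibitem[Mi]{Mi} J. Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann Sphere, European Math. Soc., 2006.

\bibitem[Re]{Re} M. Rees, \emph{Positive measure sets of ergodic rational maps}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 383--407.

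\bibitem[Ts]{Ts} M. Tsujii, \emph{Positive Lyapunov exponents in families of one dimensional dynamical systems}, Invent. Math. 111 (1993), 113--137.

\bibitem[Zd]{Zd} A. Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. 99 (1990), 627--649.

\end{thebibliography}

\end{document}
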